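\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Maximal Gaussian sections of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be a positive number and $H$ a hyperplane through the origin of $\R^d$. It is known that the Gaussian measure of $H\cap[-r,r]^d$ is largest when $H$ is orthogonal to a diagonal of a square face, provided $r$ is at most a constant $r_0\approx0.6265$, and that this fails above $r_0$ in high dimension. The largest sections are determined here for every $r$ as soon as $d$ exceeds an absolute constant. They are orthogonal to the diagonals of the square faces below a threshold $r_0+O(1/d)$ and to the diagonals of the hypercube above it. The optimal dimension-free bound on the normalized measure of the sections is obtained for all $r$ and $d$, and in every codimension when $r\geq0.7$. As an application, the hyperplane projections of the cross-polytope with the least mean width are identified in high dimension.
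\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Let $r$ be a positive number and $H$ a linear subspace of $\R^d$. Equip $H$ with its standard Gaussian measure and denote by $\Gamma_r(H)$ the measure of $H\cap[-r,r]^d$. When $H$ is the hyperplane orthogonal to a unit vector $a$, this quantity is written $\Gamma_r(a)$. Which hyperplanes make it as large as possible?

As $r$ goes to $0$, this becomes a question about volumes. Keith Ball \cite{Ball1986} proved that the central hyperplane sections of largest volume are orthogonal to a diagonal of a square face. The Gaussian problem was studied by Franck Barthe, Olivier Gu\'edon, Shahar Mendelson, and Assaf Naor \cite{BGMN2005}. They showed that coordinate subspaces minimize $\Gamma_r$ and gave an upper bound that is sharp when the dimension of $H$ divides $d$. Artem Zvavitch \cite{Zvavitch2008} observed that Ball's hyperplanes are no longer optimal when $r$ is large. H.~K\"onig and Alexander Koldobsky \cite{KonigKoldobsky2013} then found where they stop being so. In order to state their result, denote
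$$
m(r)=\frac{1}{\sqrt{2\pi}}\int_{-r}^re^{-x^2/2}dx
\quad\mbox{and}\quad
\sigma^2=1-\frac{2re^{-r^2/2}}{\sqrt{2\pi}\,m(r)}\mbox{.}
$$

Hence $\sigma^2$ is the variance of a standard Gaussian variable conditioned on $[-r,r]$. The argument of $m$ is omitted when it is equal to $r$. Let $a^{(n)}$ be the unit vector whose first $n$ coordinates are equal to $1/\sqrt{n}$. Then
$$
\frac{\Gamma_r\bigl(a^{(2)}\bigr)}{m^d}=\frac{m(\sqrt2r)}{m^2}
\quad\mbox{and}\quad
\lim_{d\rightarrow+\infty}\frac{\Gamma_r\bigl(a^{(d)}\bigr)}{m^d}=\frac{1}{\sigma}\mbox{.}
$$

The limit is also studied by Ferenc Fodor and Bernardo Gonz\'alez Merino in \cite{FodorGonzalezMerino2025}. These two values coincide for a single number $r_0\approx0.6265$, which corresponds to the weight $e^{-\lambda|x|^2}$ on $[-1,1]^d$ with $\lambda\approx0.19626$. It is proven in \cite{KonigKoldobsky2013} that $a^{(2)}$ is optimal when $r\leq r_0$. Above $r_0$, it is beaten by $a^{(d)}$ in high dimension, but neither the largest sections nor a sharp bound on their measure appear to be known. The first result solves the problem for all $r$ at once in high dimension.

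\begin{thm}\label{thm.max}
There exists an integer $d_0$ with the following property. For every $d\geq d_0$, there is a number $r_d$ in $]r_0,0.7[$ such that the central hyperplanes maximizing $\Gamma_r$ are precisely those orthogonal to
\begin{enumerate}
\item[(i)] a diagonal of a square face of $[-r,r]^d$ when $0<r<r_d$,
\item[(ii)] a diagonal of $[-r,r]^d$ when $r>r_d$, and
\item[(iii)] a diagonal of either kind when $r=r_d$.
\end{enumerate}
Moreover, $d(r_d-r_0)$ converges to an explicit constant, close to $2.2$.
\end{thm}

The optimal dimension-free bound is obtained with no restriction on $d$.

\begin{thm}\label{thm.free}
For every $d\geq2$, every positive $r$, and every unit vector $a$ of $\R^d$,
$$
\Gamma_r(a)\leq m^d\max\biggl\{\frac{m(\sqrt2r)}{m^2},\frac{1}{\sigma}\biggr\}\mbox{.}
$$
Equality holds if and only if $r\leq r_0$ and $a$ is parallel to a diagonal of a square face. When $r>r_0$, the maximum is equal to $1/\sigma$ and cannot be replaced by a smaller number independent of $d$.
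\end{thm}

When $r\leq r_0$, this inequality is the theorem of K\"onig and Koldobsky, which is recovered along the way. Theorem \ref{thm.free} is a Gaussian counterpart of a recent result of Silouanos Brazitikos and Alexandros Eskenazis \cite{BrazitikosEskenazis2026} on the volume of the sections of $\ell_p$ balls. It extends as follows to subspaces of lower dimension.

\begin{thm}\label{thm.codim}
If $r\geq0.7$ and $H$ has codimension $k$ in $\R^d$, then
$$
\Gamma_r(H)\leq\frac{m^d}{\sigma^k}\mbox{.}
$$
For each $k$, the factor $1/\sigma^k$ is the best one that does not depend on $d$.
\end{thm}

The passage from Theorem \ref{thm.free} to Theorem \ref{thm.max} relies on an idea from Lionel Pournin's study of diagonal sections \cite{Pournin2024}, which builds on \cite{BarthaFodorGonzalezMerino2021}. There, local extremality is read off the sign of the integral of $u^4$ against a large power of $(\sin u)/u$ and an oscillating factor. This sign is determined by comparing the integral with its Gaussian limit, with an error term that is controlled in terms of the parameter. A fourth order integral of the same kind arises here for products whose factors have distinct arguments. The error term decays with $r$ faster than the Gaussian limit does, so that one estimate settles all the values of $r$.

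\begin{thm}\label{thm.schur}
There exists a positive number $\varepsilon_0$ such that, for every $d$ and every positive $r$, the quantity $\Gamma_r(a)$ is a strictly Schur concave function of $(a_1^2,\ldots,a_d^2)$ over the unit vectors $a$ that satisfy $\max_ia_i^2\leq\varepsilon_0$.
\end{thm}

Alexandros Eskenazis, Piotr Nayar, and Tomasz Tkocz \cite{EskenazisNayarTkocz2018} left open which hyperplane projections of the $\ell_q$ ball have the least mean width when $q<2$. The above results answer this question for the cross-polytope in high dimension.

\begin{cor}\label{cor.width}
If $d$ is large enough, then the mean width of the orthogonal projection of the $\ell_1$ ball of $\R^d$ on $a^\perp$ is minimal precisely when $a$ is parallel to a diagonal of the hypercube.
\end{cor}

No explicit value is computed for $d_0$. In particular, the largest sections are not identified when $3\leq d<d_0$ and $r>r_0$, although Theorem \ref{thm.free} applies in that case.

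Properties of the truncated Gaussian distribution are gathered in Section \ref{sec.2}. They are used in Section \ref{sec.3} to prove an integral inequality, from which Theorems \ref{thm.free} and \ref{thm.codim} are derived in Section \ref{sec.4}. The Laplace estimate and Theorem \ref{thm.schur} are the subject of Section \ref{sec.5}. Theorem \ref{thm.max} and Corollary \ref{cor.width} are proven in Section \ref{sec.6}.

\section{The truncated Gaussian distribution}\label{sec.2}

Throughout the article, $X$ is a standard Gaussian variable conditioned on $[-r,r]$ and $f$ is its density. The density of any other variable $Y$ is denoted by $f_Y$. Set $W=X/r$ and $\lambda=r^2/2$, so that $f_W$ is proportional to $e^{-\lambda x^2}$ on $[-1,1]$. Further denote
$$
\kappa=2f_W(1)=1-\sigma^2\mbox{,}\quad K=\frac{r^2}{\sigma^2}\mbox{,}\quad\rho=\frac{\sigma\,m(\sqrt2r)}{m^2}\mbox{,}\quad\tau=\frac{\sigma}{\max\{1,\rho\}}\mbox{.}
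$$

The maximum in Theorem \ref{thm.free} is equal to $1/\tau$. The following values, correct to within $10^{-4}$, will be needed. They can be checked from the series $1/\kappa=\sum_{j\geq0}r^{2j}/(2j+1)!!$ or from a table of the normal distribution.
\begin{equation}\label{eq.table}
\begin{array}{c|ccc}
r & m & \kappa & \rho\\
\hline
0.7 & 0.5161 & 0.8471 & 0.9952\\
1 & 0.6827 & 0.7089 & 0.9756\\
2.5 & 0.9876 & 0.0887 & 0.9784
\end{array}
\end{equation}

\begin{lem}\label{lem.convex}
One has $3<K<3+r^2$ and $\E X^4<3\sigma^4$. As functions of $\lambda$, $K$ is increasing and strictly convex, $\kappa$ is decreasing and convex, and $\kappa(2\lambda)/\kappa(\lambda)$ is convex.
\end{lem}
\begin{proof}
In this proof, derivatives are with respect to $\lambda$. Denote $v=\E W^2=1/K$ and $\mu=\E W^4$. Integrations by parts give $\kappa=1-2\lambda v=3v-2\lambda\mu$. Therefore,
\begin{equation}\label{eq.moments}
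K=3+2\lambda\Bigl(1-\frac{\mu}{v}\Bigr)
\quad\mbox{and}\quad
2\lambda(\mu-3v^2)=\kappa(3v-1)\mbox{,}
\end{equation}
which implies the first two assertions. Since $v'=v^2-\mu$, one has $K'=\mu/v^2-1$. Hence $0<K'<2$ and $2\lambda K'=K(3+2\lambda-K)-2\lambda$. Differentiating the last equality twice yields
$$
2\lambda K'''=(2\lambda-1-2K)K''+2K'(2-K')\mbox{.}
$$

At $\lambda=0$, where $K=3$ and $K'=4/5$, this shows that $K''$ is positive. It also shows that $K'''$ would be positive at a first zero of $K''$, which is impossible.

Now $1/\kappa=\int_0^1e^{\lambda(1-x^2)}dx$, so $\kappa'=-(1-v)\kappa$. As $f_W$ is decreasing on $[0,1]$, one has $\mu\leq3v/5$, and therefore $0<-v'\leq3v/5-v^2\leq0.09$. Since $1-v\geq2/3$, it follows that $\kappa''=((1-v)^2+v')\kappa$ is positive. Finally, write $\kappa(2\lambda)/\kappa(\lambda)=e^{-\omega}$. Then
$$
\omega'=1-2v(2\lambda)+v(\lambda)\geq\frac23
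\quad\mbox{and}\quad
\omega''=-4v'(2\lambda)+v'(\lambda)\leq0.36\mbox{.}
$$
Hence $\omega''<(\omega')^2$ and $e^{-\omega}$ is convex.
\end{proof}

\begin{prop}\label{prop.rho}
The following statements hold.
\begin{enumerate}
\item[(i)] There is a number $r_0$ in $]0,0.7[$ such that $\rho>1$ when $r<r_0$ and $\rho<1$ when $r>r_0$. Moreover, $d\rho/dr$ is negative on $]0,0.7]$, and $\rho<0.98$ on $[1,2.5]$.
\item[(ii)] If $r\geq0.7$, then $\chi=m^2(1+\sigma^{-2})$ is greater than $2$.
\item[(iii)] If $r\leq1$, then $\tau^2\geq0.29r^2$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof, derivatives are with respect to $r$. One has $r(\log m)'=\kappa$ and $r(\log\sigma)'=\kappa(K-1)/2$. Hence,
\begin{equation}\label{eq.B}
r(\log\rho)'=\kappa B\quad\mbox{where}\quad B=\frac{K-5}{2}+\frac{\kappa(2\lambda)}{\kappa(\lambda)}\mbox{.}
\end{equation}

By Lemma \ref{lem.convex}, $B$ is a strictly convex function of $\lambda$. It vanishes at $0$ with slope $2/5-2/3$ and it goes to infinity with $\lambda$. Therefore, $\rho'$ is first negative and then positive. The limits of $\rho$ at $0$ and at infinity are $\sqrt{\pi/3}$ and $1$. Assertion (i) then follows from (\ref{eq.table}).

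Similarly, $r(\log\chi)'=\kappa(5-2\kappa-K)/(1+\sigma^2)$. The factor $5-2\kappa-K$ is a strictly concave function of $\lambda$ that vanishes at $0$ and is eventually negative. Once $\chi$ has started to decrease, it therefore keeps decreasing to its limit $2$. By (\ref{eq.table}), $\chi>2.006$ when $r=0.7$, which proves (ii).

Finally, $r(\log(r\rho/\sigma))'=1-2\kappa(\lambda)+\kappa(2\lambda)$ is non-negative because $\kappa$ is convex in $\lambda$. Hence $\tau/r$ is the minimum of the two non-increasing functions $1/\sqrt K$ and $\sigma/(r\rho)$. Its square exceeds $0.29$ when $r=1$, which proves (iii).
\end{proof}

Denote $\phi(t)=\E\cos(tX)$, $g(t)=e^{-\sigma^2t^2/2}$, and $\sinc t=(\sin t)/t$. An integration by parts shows that
\begin{equation}\label{eq.ode}
\phi'(t)=-t\phi(t)+\kappa t\sinc(rt)\mbox{.}
\end{equation}

In particular, $\phi(t)=\kappa\sinc(rt)$ at every positive critical point of $\phi$. Recall that $\sinc t\leq e^{-t^2/6}$ on $[0,\pi]$ and that $-0.22<\sinc t<0.13$ on $[\pi,+\infty[$.

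\begin{lem}\label{lem.phi}
For every positive number $t$,
\begin{enumerate}
\item[(i)] $-0.22\kappa\leq\phi(t)\leq\max\{g(t),0.13\}$, and $\phi(t)<g(t)$ when $g(t)\geq0.13$,
\item[(ii)] $|\phi(t)-g(t)|\leq\kappa K\sigma^4t^4/6$, and
\item[(iii)] $|\phi(t)|\leq(1+\sigma^2t^2/4)^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $g'(t)=-tg(t)+\kappa tg(t)$, it follows from (\ref{eq.ode}) that
\begin{equation}\label{eq.duhamel}
g(t)-\phi(t)=\kappa\int_0^te^{(y^2-t^2)/2}\,y\bigl(g(y)-\sinc(ry)\bigr)dy\mbox{.}
\end{equation}

Let $T>0$ satisfy $g(T)=0.13$. As $\sigma^2<r^2/3$, the integrand is positive when $0<y\leq T$. Hence $\phi<g$ on $]0,T]$. Moreover $rT>\pi$, so $\phi$ is less than $0.13$ at its critical points beyond $T$. It is at least $-0.22\kappa$ at all of its critical points and goes to $0$ at infinity. This proves (i).

Both $1-g(y)$ and $1-\sinc(ry)$ belong to $[0,r^2y^2/6]$. Therefore, by (\ref{eq.duhamel}), $|\phi(t)-g(t)|\leq\kappa K\sigma^2t^4/24$. This implies (ii) when $r\geq1$, because $\sigma^2\geq1/4$ in that case. When $r\leq1$, one has $\kappa K\geq2$, and it suffices to note that $\phi(t)$ and $g(t)$ both exceed $1-\sigma^2t^2/2$ by a number between $0$ and $\sigma^4t^4/8$.

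Assertion (iii) follows from (i) when $\sigma t\leq8$. Otherwise, use the bound $|\phi(t)|\leq2f(0)/t$, which holds because $f$ is unimodal. Since $\sigma\leq\min\{1,r\}$ and $m\geq0.68\min\{1,r\}$, it gives $|\phi(t)|\leq1.2/(\sigma t)$, and (iii) follows.
\end{proof}

\section{An inequality for a family of integrals}\label{sec.3}

This section is devoted to the following analogue of Ball's integral inequality.

\begin{thm}\label{thm.integral}
For every positive $r$ and every $s\geq2$,
$$
\int_{-\infty}^{+\infty}|\phi(t)|^sdt\leq\frac{1}{\tau}\sqrt{\frac{2\pi}{s}}\mbox{.}
$$
The inequality is strict unless $s=2$ and $r\leq r_0$.
\end{thm}

The right-hand side is the integral of $h^s$, where $h(t)=e^{-\tau^2t^2/2}$. Note that $h\geq g$, with equality when $r\geq r_0$. By Plancherel's theorem,
\begin{equation}\label{eq.plancherel}
\int_0^{+\infty}\phi^2=\frac{\sqrt\pi\rho}{2\sigma}\leq\int_0^{+\infty}h^2\mbox{,}
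\end{equation}
which settles the case $s=2$. When $r$ is small, larger exponents are reached by comparing level sets. This is the method of Nazarov and Podkorytov \cite{NazarovPodkorytov2000}, used here in an integrated form as in \cite{MelbourneRoberto2023}.

\begin{lem}\label{lem.levels}
If $r\leq1$ and $0<y\leq0.22\kappa$, then
$$
\int_0^{+\infty}\min\{\phi^2,y^2\}\geq\int_0^{+\infty}\min\{h^2,y^2\}\mbox{.}
$$
\end{lem}
\begin{proof}
Denote $\psi(t)=\phi(t/r)$ and write $y=\kappa/T$. Call $\Lambda(y)$ and $\Lambda_0(y)$ the left-hand side and the right-hand side of the inequality, both multiplied by $r/y^2$. By Proposition \ref{prop.rho}(iii), and as $\kappa\geq0.7$,
$$
\Lambda_0(y)\leq1.86\Bigl(z+\frac{1}{2z}\Bigr)\quad\mbox{where}\quad z=\sqrt{2\log(T/0.7)}\mbox{.}
$$

This bound increases with $T$. It is less than $4.62$ when $T=9$, and its derivative is less than $0.1$ when $T\geq9$. Therefore,
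\begin{equation}\label{eq.Lambda0}
\Lambda_0(y)\leq4.62+0.1\max\{T-9,0\}\mbox{.}
\end{equation}

In order to bound $\Lambda(y)$, rewrite (\ref{eq.ode}) as $\psi(t)=\kappa\sinc t-2\lambda\psi'(t)/t$. By an integration by parts,
$$
\psi'(t)=\frac{\kappa\cos t}{t}-\frac2t\int_0^1(1-2\lambda x^2)f_W(x)\cos(tx)dx\mbox{.}
$$

As $2\lambda\leq1$, the function $(1-2\lambda x^2)f_W(x)$ is non-negative and decreasing on $[0,1]$. The last integral is therefore at most $f_W(0)/t$ in absolute value. Since $2f_W(0)=\kappa e^\lambda\leq1.65\kappa$,
\begin{equation}\label{eq.tail}
\biggl|\frac{\psi(t)}{\kappa}-p(t)\biggr|\leq\frac{1.65}{t^3}\quad\mbox{where}\quad p(t)=\frac{\sin t}{t}-\frac{2\lambda\cos t}{t^2}\mbox{.}
\end{equation}

Let $N$ be a positive multiple of $\pi$ and denote $J=\int_N^{+\infty}t^{-3}\sin(2t)dt$. Integrating by parts shows that $J=\int_N^{+\infty}t^{-2}\cos(2t)dt$ and that $0\leq J\leq1/(2N^3)$. Hence,
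$$
\int_N^{+\infty}p^2\geq\frac{1}{2N}-\frac J2-2\lambda J\geq\frac{1}{2N}-\frac{3}{4N^3}\mbox{.}
$$

By (\ref{eq.tail}) and the triangle inequality in $L^2$,
\begin{equation}\label{eq.tail2}
\int_N^{+\infty}\psi^2\geq\frac{\kappa^2}{N}\Biggl(\sqrt{\frac12-\frac{3}{4N^2}}-\frac{0.738}{N^2}\Biggr)^{\!2}\geq\frac{0.33\kappa^2}{N}\mbox{.}
\end{equation}

On $[N,+\infty[$, the maximum of $|\psi|$ is attained at $N$ or at a critical point. According to (\ref{eq.tail}) and (\ref{eq.ode}), it is at most $\kappa\min\{0.22,1/N\}$. On $[0,2.5]$, one has $\psi(t)\geq\sinc t>0.22$, because $f_W(x)$ and $\cos(tx)$ both decrease when $x$ ranges over $[0,1]$.

As $\Lambda$ is a non-increasing function of $y$, taking $N=\pi$ in (\ref{eq.tail2}) gives
$$
\Lambda(y)\geq\Lambda(0.22\kappa)\geq2.5+\frac{0.33}{0.22^2\pi}>4.66\mbox{.}
$$

When $T\geq9$, take instead for $N$ the least multiple of $\pi$ that is at least $T$. Then
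$$
\Lambda(y)\geq2.5+\frac{0.33T^2}{T+\pi}\geq4.7+0.3(T-9)\mbox{.}
$$

The result follows from (\ref{eq.Lambda0}) in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.integral}]
Assume that $s>2$. First suppose that $r\leq1$. For every positive number $y$,
$$
\int_0^{+\infty}(\phi^2-y^2)_+\leq\int_0^{+\infty}(h^2-y^2)_+\mbox{.}
$$

Indeed, this follows from (\ref{eq.plancherel}) and Lemma \ref{lem.levels} when $y\leq0.22\kappa$. It follows from Lemma \ref{lem.phi}(i) otherwise, because $0.22\kappa>0.13$, and it is strict when $0.22<y<1$. It remains to integrate against $y^{s-3}dy$, since for $x\geq0$,
$$
x^s=\frac{s(s-2)}{2}\int_0^{+\infty}(x^2-y^2)_+\,y^{s-3}dy\mbox{.}
$$

Now suppose that $r\geq1$, so that $h=g$. Let $T>0$ satisfy $g(T)=0.22$, and note that $1.74<\sigma T<1.741$. The usual bounds on Gaussian tails give
\begin{equation}\label{eq.gausstails}
\int_T^{+\infty}g^2\leq\frac{0.014}{\sigma}\mbox{,}\quad
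\int_T^{+\infty}t^2g^2\leq\frac{0.05}{\sigma^3}\mbox{,}\quad
\int_T^{+\infty}g\leq\frac{0.127}{\sigma}\mbox{.}
\end{equation}

By Lemma \ref{lem.phi}(i), $|\phi|\leq g$ on $[0,T]$. Hence, on that interval,
\begin{equation}\label{eq.head}
g^s-|\phi|^s\geq0.22^{s-2}(g^2-\phi^2)\mbox{.}
\end{equation}

Beyond $T$, one has $|\phi|^s\leq0.22^{s-2}\phi^2$. If $r\leq2.5$, then by (\ref{eq.plancherel}), (\ref{eq.gausstails}), and Proposition \ref{prop.rho}(i),
$$
\int_0^{+\infty}\bigl(g^s-|\phi|^s\bigr)\geq\frac{0.22^{s-2}}{\sigma}\biggl(\frac{\sqrt\pi}{2}(1-\rho)-0.014\biggr)>0\mbox{.}
$$

Finally, assume that $r\geq2.5$. Then $\kappa<0.09$, and $|\phi|\leq0.13$ wherever $|\phi|>g$. At such points,
$$
|\phi|^s-g^s\leq\frac s2\,0.13^{s-2}(\phi^2-g^2)\leq0.22^{s-2}(\phi^2-g^2)\mbox{,}
$$
because $s/2\leq e^{(s-2)/2}$ and $0.13\sqrt e<0.22$. Together with (\ref{eq.head}), this yields
\begin{equation}\label{eq.large}
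\int_0^{+\infty}\bigl(g^s-|\phi|^s\bigr)\geq0.22^{s-2}\biggl(\frac{\sqrt\pi(1-\rho)}{2\sigma}-\int_T^{+\infty}(g^2-\phi^2)_+\biggr)\mbox{.}
\end{equation}

The Mills inequality $1-m\leq\sqrt{2/\pi}\,e^{-r^2/2}/r$ shows that $(1-m)/m\leq\kappa/r^2\leq0.16\kappa$. As a first consequence,
$$
\rho\leq\frac{\sigma}{m^2}\leq e^{-\kappa/2+0.32\kappa}\leq1-0.17\kappa\mbox{.}
$$

As a second one, since $m\phi(t)\geq e^{-t^2/2}-(1-m)$,
$$
\phi(t)\geq e^{-t^2/2}-0.16\kappa\geq g(t)\Bigl(1-\frac{\kappa t^2}{2}\Bigr)-0.16\kappa\mbox{.}
$$

Therefore, $g^2-\phi^2\leq2g(g-\phi)\leq\kappa(t^2g^2+0.32g)$. By (\ref{eq.gausstails}), the last integral in (\ref{eq.large}) is less than $0.1\kappa/\sigma$, whereas the term before it exceeds $0.15\kappa/\sigma$.
\end{proof}

\section{The dimension-free bounds}\label{sec.4}

Theorems \ref{thm.free} and \ref{thm.codim} are proven in this section, except for their sharpness, which is checked in Section \ref{sec.5}. Denote $S=\Gamma_r/m^d$. A subspace of codimension $k$ can be written as
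$$
H=\Bigl\{x\in\R^d:\sum_ix_iv_i=0\Bigr\}\mbox{,}
$$
where the vectors $v_i$ of $\R^k$ satisfy $\sum_iv_iv_i^T=\mathrm{Id}$. If $X_1,\ldots,X_d$ are independent copies of $X$, then $S(H)$ is $(2\pi)^{k/2}$ times the density of $\sum_iX_iv_i$ at the origin. This density is log-concave and continuous at the origin. It is given there by Fourier inversion whenever the characteristic function is integrable.

The Brascamp--Lieb inequality will be used in Ball's form \cite{Ball1989}: if unit vectors $w_i$ of $\R^k$ and positive numbers $\theta_i$ satisfy $\sum_i\theta_iw_iw_i^T=\mathrm{Id}$, then
\begin{equation}\label{eq.BL}
\int_{\R^k}\prod_iF_i(w_i\cdot y)^{\theta_i}dy\leq\prod_i\biggl(\int_\R F_i\biggr)^{\!\theta_i}
\end{equation}
for all non-negative measurable functions $F_i$. The next two proofs adapt the scheme of \cite{Ball1989}.

\begin{lem}\label{lem.BL}
Let $I$ be a subset of $\{1,\ldots,d\}$ and denote
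$$
M_I=\sum_{i\in I}v_iv_i^T+\tau^2\sum_{i\notin I}v_iv_i^T\mbox{.}
$$
If $\tau^2v_i^TM_I^{-1}v_i\leq1/2$ for every $i\notin I$, then $S(H)\leq m^{-|I|}(\det M_I)^{-1/2}$.
\end{lem}
\begin{proof}
Since $mf$ is at most the standard Gaussian density, replacing $X_i$ by a standard Gaussian variable for all $i$ in $I$ costs a factor of at most $m^{-|I|}$. Set $\tilde v_i=v_i$ and $\phi_i(t)=e^{-t^2/2}$ when $i\in I$. Set $\tilde v_i=\tau v_i$ and $\phi_i(t)=\phi(t/\tau)$ otherwise. Then
$$
S(H)\leq\frac{m^{-|I|}}{(2\pi)^{k/2}}\int_{\R^k}\prod_i|\phi_i(\tilde v_i\cdot t)|dt\mbox{.}
$$

Discard the vectors $v_i$ that vanish and write $M_I^{-1/2}\tilde v_i=\sqrt{\theta_i}w_i$, where $w_i$ is a unit vector. Then $\sum_i\theta_iw_iw_i^T=\mathrm{Id}$, the numbers $\theta_i$ sum to $k$, and $\theta_i\leq1/2$ when $i\notin I$. Substitute $t=M_I^{-1/2}y$ and apply (\ref{eq.BL}) to $F_i(x)=|\phi_i(\sqrt{\theta_i}x)|^{1/\theta_i}$. By Theorem \ref{thm.integral}, the integral of each $F_i$ is at most $\sqrt{2\pi}$.
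\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm.codim}]
Here $\tau=\sigma$. When $I$ is empty, the quantity $m^{-|I|}(\det M_I)^{-1/2}$ is equal to $\sigma^{-k}$. Suppose that $\theta=\sigma^2v_i^TM_I^{-1}v_i$ exceeds $1/2$ for some $i\notin I$. Adding $i$ to $I$ multiplies $\det M_I$ by
$$
1+(\sigma^{-2}-1)\theta>\frac{\chi}{2m^2}\mbox{.}
$$

The above quantity is thereby multiplied by less than $\sqrt{2/\chi}$, which is less than $1$ by Proposition \ref{prop.rho}(ii). After finitely many such steps, Lemma \ref{lem.BL} applies.
\end{proof}

From now on, $H$ is the hyperplane orthogonal to a unit vector $a$. By symmetry, it is assumed that $a_1\geq\cdots\geq a_d\geq0$, and $u_i$ stands for $a_i^2$. The above proof shows that
\begin{equation}\label{eq.big}
\sigma S(a)\leq\sqrt{2/\chi}<1\quad\mbox{when }u_1>1/2\mbox{ and }r\geq0.7\mbox{.}
\end{equation}

When $u_1\leq1/2$, H\"older's inequality gives, as in \cite{Ball1986},
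\begin{equation}\label{eq.holder}
S(a)=\frac{1}{\sqrt{2\pi}}\int_\R\prod_i\phi(a_it)dt\leq\prod_{u_i>0}\Theta(u_i)^{u_i}\mbox{,}
\end{equation}
where $\Theta(u)=(2\pi u)^{-1/2}\int_\R|\phi|^{1/u}$. By Theorem \ref{thm.integral}, $\Theta(u)\leq1/\tau$ when $0<u\leq1/2$.

The remaining case is that of a large coordinate and a small $r$. It contains the equality case, and the next statement also covers a neighborhood of it. The proof uses a first order optimality condition, in the spirit of \cite{Ambrus2022}.

\begin{prop}\label{prop.big}
Assume that $r\leq0.7$ and that $a$ maximizes $S$ over the unit sphere of $\R^d$. If $u_1\geq0.4999$, then $a=a^{(2)}$.
\end{prop}
\begin{proof}
Note that $\lambda\leq0.245$ and $\kappa\geq0.847$. Let $W_1,\ldots,W_d$ be independent copies of $W$. For any non-zero vector $x$, let $A(x)$ be the density of $\sum_ix_iW_i$ at $0$. On the unit sphere, this function is proportional to $S$. Denote
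$$
A=A(a)\mbox{,}\quad Y=\sum_{i\geq2}a_iW_i\mbox{,}\quad b=\frac{1-u_1}{u_1}\mbox{,}\quad D=\sum_{2\leq i<j}u_iu_j\mbox{,}
$$
and observe that $\sqrt D\leq(1-u_1)/\sqrt2<0.354$. One has
\begin{equation}\label{eq.A}
A=\frac{1}{a_1}\int_{-a_1}^{a_1}f_W\Bigl(\frac{y}{a_1}\Bigr)f_Y(y)dy=f_W(0)\sqrt{1+b}\,\bigl(\E e^{-\lambda Y^2/u_1}-\Delta\bigr)\mbox{,}
\end{equation}
where $\Delta$ is the expectation of $e^{-\lambda Y^2/u_1}$ over the event $|Y|>a_1$.

Consider the function $\Xi(x)=\sqrt{1+x}\,\E e^{-\lambda xW^2}$. On $[0,1]$, its logarithmic derivative is at least $1/4-\lambda/3>1/6$. If $D=0$, then $a$ has at most two non-zero coordinates, $b\leq1$, and $A=f_W(0)\Xi(b)$. By maximality, $b=1$ and $a=a^{(2)}$. Assume for contradiction that $D>0$.

The function $\Psi(x)=\E\cos(\sqrt xW)$ satisfies $|\Psi'|\leq\E W^2/2\leq1/6$ and $|\Psi''|\leq\E W^4/12\leq1/60$. Therefore, for all non-negative $x$ and $y$,
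$$
|\Psi(x)\Psi(y)-\Psi(x+y)|=\biggl|\int_0^x\!\!\int_0^y\bigl(\Psi'(\xi)\Psi'(\eta)-\Psi''(\xi+\eta)\bigr)d\eta\,d\xi\biggr|\leq\frac{2xy}{45}\mbox{.}
$$

By iterating, the characteristic functions of $Y$ and of $\sqrt{1-u_1}\,W$ differ at $t$ by at most $2Dt^4/45$. Averaging over a centered Gaussian variable $t$ of variance $2\lambda/u_1$ gives
$$
\E e^{-\lambda Y^2/u_1}\leq\E e^{-\lambda bW^2}+\frac{8\lambda^2D}{15u_1^2}\leq\E e^{-\lambda bW^2}+0.13D\mbox{.}
$$

Since $A\geq A(a^{(2)})=f_W(0)\Xi(1)$, it follows from (\ref{eq.A}) that
\begin{equation}\label{eq.star}
\Xi(1)-\Xi(b)\leq\sqrt{1+b}\,(0.13D-\Delta)\mbox{.}
\end{equation}

If $b\leq1$, then $D\leq1/8$ and the left-hand side is at least $\Xi(b)(1-b)/6$, where $\Xi(b)\geq0.918\sqrt{1+b}$. Hence $1-b\leq0.107$. As a consequence, $u_1\leq0.53$ in all cases.

The next step is to bound $\Delta$ from below. Split $\{2,\ldots,d\}$ into two subsets over which the sums $\zeta_1$ and $\zeta_2$ of the $u_i$ satisfy $\zeta_1\zeta_2\geq D/2$. This is possible because $D/2$ is the average of $\zeta_1\zeta_2$ over all the splittings. Accordingly, $Y$ is the sum of two independent variables with even, unimodal densities. By the maximality of $A$, these densities are at most $A/\sqrt{\zeta_1}$ and $A/\sqrt{\zeta_2}$. Writing one of them as a mixture of indicators of intervals shows that $f_Y$ is Lipschitz with constant $A^2\sqrt{2/D}$.

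In particular, (\ref{eq.A}) can be differentiated with respect to $a_1$, the other coordinates being fixed. Since $|x|A(x)$ is maximal at $a$,
$$
-u_1A=a_1\frac{\partial A}{\partial a_1}=-A+\kappa f_Y(a_1)+2\lambda\int_{-1}^1x^2f_W(x)f_Y(a_1x)dx\mbox{.}
$$

As $f_Y(a_1x)$ decreases with $|x|$, the last term is at most $2\lambda A\,\E W^2=(1-\kappa)A$. Therefore,
$$
f_Y(a_1)\geq\Bigl(1-\frac{u_1}{\kappa}\Bigr)A\geq0.37A\mbox{.}
$$

It follows that $f_Y(a_1+y)\geq0.37A(1-y/\ell)$ when $y\geq0$, where $\ell=0.37\sqrt{D/2}/A$. Since $A\geq A(a^{(2)})=\sqrt2\int f_W^2\geq1/\sqrt2$, one has $\ell/a_1\leq0.186$. Hence,
$$
\Delta\geq e^{-0.245\times1.186^2}\times0.37A\ell\geq0.067\sqrt D\mbox{.}
$$

As $0.13D\leq0.047\sqrt D$, one obtains from (\ref{eq.star}) that
$$
\Xi(b)-\Xi(1)\geq0.02\sqrt{1+b}\sqrt D\mbox{.}
$$

This forces $b>1$, and the left-hand side is then at most $\sqrt{1+b}-\sqrt2\leq\sqrt{1+b}\,(b-1)/4$. Denote $\delta=1-2u_1$, so that $0<\delta\leq0.0002$ and $b-1\leq2.001\delta$. Since $u_i\leq u_1$,
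$$
2D=(1-u_1)^2-\sum_{i\geq2}u_i^2\geq(1-u_1)\delta\geq\frac\delta2\mbox{.}
$$

Altogether, $0.01\sqrt\delta\leq0.501\delta$. Hence $\delta>0.0003$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.free}, except for the sharpness]
By continuity, $S$ has a maximizer $a$ on the unit sphere. If $r\geq0.7$, then $S(a)<1/\tau$ by (\ref{eq.big}), (\ref{eq.holder}), and Theorem \ref{thm.integral}. If $r\leq0.7$, then Proposition \ref{prop.big} leaves two possibilities. Either $u_1<1/2$, and $S(a)<1/\tau$ by (\ref{eq.holder}) and Theorem \ref{thm.integral}, or $a=a^{(2)}$. Finally, $S(a^{(2)})=\rho/\sigma$ is at most $1/\tau$, with equality precisely when $r\leq r_0$.
\end{proof}

\section{A Laplace estimate and the Schur concavity of sections}\label{sec.5}

In this section, $\Phi(t)=\phi(t/\sigma)$ is the characteristic function of $X/\sigma$. The following estimate holds uniformly in $r$. What matters is that its right-hand side contains the factor $\kappa$, which decays like $re^{-r^2/2}$.

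\begin{lem}\label{lem.laplace}
Assume that $\max_iu_i\leq\varepsilon\leq1/24$. Let $J$ be a set that contains all but at most two of the indices. Denote $\Sigma=\sum_{i\in J}u_i$ and $\Pi(t)=\prod_{i\in J}\Phi(a_it)$. Then $|\Pi(t)|\leq(1+t^2/96)^{-6}$ and
$$
\bigl|\Pi(t)-e^{-\Sigma t^2/2}\bigr|\leq\frac{\kappa K\varepsilon\,t^4}{6}\Bigl(1+\frac{t^2}{96}\Bigr)^{-6}\mbox{.}
$$
\end{lem}
\begin{proof}
By Lemma \ref{lem.phi}(iii) and the concavity of the logarithm, $|\Phi(a_it)|$ and $e^{-u_it^2/2}$ are both at most
$$
\Bigl(1+\frac{u_it^2}{4}\Bigr)^{-1/2}\leq\Bigl(1+\frac{t^2}{96}\Bigr)^{-12u_i}\mbox{.}
$$

This implies the first inequality. For the second one, replace the factors of $\Pi$ by the corresponding Gaussian factors one at a time. By Lemma \ref{lem.phi}(ii), the factor of index $i$ changes by at most $\kappa Ku_i^2t^4/6$, while the other $u_j$ with $j\in J$ sum to at least $1/2$. The result follows because $\sum_iu_i^2\leq\varepsilon$.
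\end{proof}

The sign of the relevant fourth order integral can now be determined.

\begin{lem}\label{lem.sign}
There exists a number $\varepsilon_0$ in $]0,1/24]$, independent of $r$ and $d$, such that in the situation of Lemma \ref{lem.laplace} with $\varepsilon=\varepsilon_0$, the function
$$
q(y)=\int_0^{+\infty}t^2\,\Pi(t)\sinc(t\sqrt y)\,dt
$$
is strictly decreasing on $[0,K/6]$.
\end{lem}
\begin{proof}
If $\Pi(t)$ is replaced by $e^{-\Sigma t^2/2}$, then $q$ becomes
$$
q_0(y)=\sqrt{\frac\pi2}\,\Sigma^{-3/2}e^{-y/(2\Sigma)}\mbox{.}
$$

Since $11/12\leq\Sigma\leq1$, one has $q_0'\leq-0.6e^{-K/11}$ on $[0,K/6]$. The derivative of $\sinc(t\sqrt y)$ with respect to $y$ is at most $t^2/6$ in absolute value. By Lemma \ref{lem.laplace},
$$
|q'(y)-q_0'(y)|\leq\frac16\int_0^{+\infty}t^4\bigl|\Pi(t)-e^{-\Sigma t^2/2}\bigr|dt\leq C\kappa K\varepsilon\mbox{,}
$$
where $C$ is an absolute constant. However, $K\leq3+r^2$ and $\kappa\leq2(1+r)e^{-r^2/2}$. Hence $\kappa Ke^{K/11}$ is a bounded function of $r$, and $q'$ is negative on $[0,K/6]$ as soon as $\varepsilon$ is below an absolute constant.
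\end{proof}

The next proof treats uniform variables as projections of uniform points on the sphere of $\R^3$, a device that goes back at least to \cite{KonigKwapien2001}.

\begin{proof}[Proof of Theorem \ref{thm.schur}]
The coordinates of $a$ are not assumed to be ordered in this proof. It suffices to show that $\partial S/\partial u_1<\partial S/\partial u_2$ when $u_1>u_2\geq0$ and $\max_iu_i\leq\varepsilon_0$. Take $J=\{3,\ldots,d\}$, so that
$$
S(a)=\frac1\sigma\sqrt{\frac2\pi}\int_0^{+\infty}\Phi(a_1t)\Phi(a_2t)\Pi(t)dt\mbox{.}
$$

According to (\ref{eq.ode}),
$$
\frac{\partial}{\partial u}\Phi(\sqrt ut)=\frac{t^2}{2\sigma^2}\Bigl(\kappa\sinc(\sqrt{Ku}\,t)-\Phi(\sqrt ut)\Bigr)\mbox{.}
$$

Lemma \ref{lem.laplace} allows differentiating under the integral sign, and $\partial S/\partial u_1-\partial S/\partial u_2$ is a positive multiple of
\begin{equation}\label{eq.schur}
\int_0^{+\infty}t^2\,\Pi(t)\Bigl(\sinc(\sqrt Ka_1t)\Phi(a_2t)-\Phi(a_1t)\sinc(\sqrt Ka_2t)\Bigr)dt\mbox{.}
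\end{equation}

The law of $X/\sigma$ is a mixture of uniform laws on centered intervals. Hence $\Phi(t)=\E\sinc(Rt)$, where $0\leq R\leq\sqrt K$, and $R<\sqrt K$ with positive probability. Let $U$ be uniform on $[-1,1]$ and independent of $R$. A direct integration shows that
$$
\sinc(\alpha t)\sinc(\beta t)=\E\sinc\Bigl(t\sqrt{\alpha^2+\beta^2+2\alpha\beta U}\Bigr)\mbox{.}
$$

With the notation $\xi=2a_1a_2\sqrt KRU$, the integral (\ref{eq.schur}) is therefore equal to
$$
\E\Bigl(q\bigl(u_1K+u_2R^2+\xi\bigr)-q\bigl(u_1R^2+u_2K+\xi\bigr)\Bigr)\mbox{.}
$$

Both arguments of $q$ lie between $0$ and $(a_1+a_2)^2K\leq K/6$. The first one exceeds the second by $(u_1-u_2)(K-R^2)$. By Lemma \ref{lem.sign}, the expectation is negative.
\end{proof}

Lemma \ref{lem.laplace} also provides the expansion of the diagonal sections. Denote
$$
F_d(r)=\sigma S\bigl(a^{(d)}\bigr)=\sqrt{\frac2\pi}\int_0^{+\infty}\Phi\Bigl(\frac{t}{\sqrt d}\Bigr)^{d}dt\mbox{.}
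$$

\begin{lem}\label{lem.diag}
There is an absolute constant $C$ such that, if $d\geq24$, then $|F_d(r)-1|\leq C/d$ for every $r$, and $|F_d'(r)|\leq C/d$ when $r_0\leq r\leq0.7$. Moreover,
$$
\lim_{d\rightarrow+\infty}d\bigl(F_d(r)-1\bigr)=\frac{\kappa(3-K)}{8\sigma^2}\mbox{.}
$$
\end{lem}
\begin{proof}
The first bound follows from Lemma \ref{lem.laplace} with $\varepsilon=1/d$, because $\kappa K$ is bounded. By (\ref{eq.moments}), the fourth cumulant of $X/\sigma$ is $c_4=\kappa(3-K)/\sigma^2$. Hence $d(\Phi(t/\sqrt d)^d-e^{-t^2/2})$ converges to $c_4t^4e^{-t^2/2}/24$. The convergence is dominated according to Lemma \ref{lem.laplace}, which gives the limit.

Now denote $\eta(y)=\cos y-1+y^2/2$. Then
$$
\Phi(t)=1-\frac{t^2}{2}+\int_{-1}^1f_W(x)\,\eta(\sqrt Ktx)dx\mbox{.}
$$

Since $|\eta(y)|\leq y^4/24$ and $|y\eta'(y)|\leq y^4/6$, the derivative of $\Phi(t)$ with respect to $r$ is $O(t^4)$, uniformly when $r_0\leq r\leq0.7$. The bound on $F_d'$ follows by differentiating under the integral sign and applying Lemma \ref{lem.laplace} to the remaining $d-1$ factors.
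\end{proof}

As $F_d$ converges to $1$, the last assertion of Theorem \ref{thm.free} holds. If $H$ is the product of $k$ copies of the hyperplane of $\R^n$ orthogonal to $a^{(n)}$, then $S(H)=(F_n/\sigma)^k$. Letting $n$ go to infinity completes the proof of Theorem \ref{thm.codim}.

\section{The largest sections in high dimension}\label{sec.6}

In view of Theorem \ref{thm.schur}, it remains to show that a maximizer other than $a^{(2)}$ has small coordinates. When $r$ is bounded, this follows from Section \ref{sec.4} by compactness. When $r$ is large, a different argument is needed. Denote $r_1=4/\sqrt{\varepsilon_0}$ and
$$
L(u)=-\log m\biggl(\frac{r}{\sqrt{1-u}}\biggr)\mbox{.}
$$

\begin{lem}\label{lem.larger}
For every unit vector $a$ and every positive $r$,
\begin{equation}\label{eq.BGMN}
\Gamma_r(a)\leq e^{-(d-1)L(1/d)}\mbox{.}
\end{equation}
If in addition $r\geq r_1$, $d\geq2/\varepsilon_0$, and $u_1>\varepsilon_0$, then
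$$
\Gamma_r(a)\leq e^{-(d+1)L(1/d)}<e^{-dL(1/d)}\leq\Gamma_r\bigl(a^{(d)}\bigr)\mbox{.}
$$
\end{lem}
\begin{proof}
The orthogonal projections of the coordinate vectors on $a^\perp$ have squared norms $1-u_i$ and decompose the identity of $a^\perp$. As in \cite{BGMN2005}, apply (\ref{eq.BL}) to these vectors, taking for $F_i$ the standard Gaussian density restricted to $|x|\leq r/\sqrt{1-u_i}$. This yields
$$
-\log\Gamma_r(a)\geq\sum_i(1-u_i)L(u_i)\mbox{,}
$$
where a term with $u_i=1$ is read as $0$. Denote $\mathcal L(y)=-\log m(\sqrt y)$. Then
$$
-\mathcal L'(y)=\frac{e^{-y/2}}{\sqrt{2\pi y}\,m(\sqrt y)}
$$
is positive and decreasing. Hence $\mathcal L$ is convex, and $(1-u)L(u)=(1-u)\mathcal L(r^2/(1-u))$ is a convex decreasing function of $u$. Jensen's inequality gives (\ref{eq.BGMN}). When $u_1>\varepsilon_0$, applying it to the last $d-1$ terms gives
$$
-\log\Gamma_r(a)\geq(d-2)L(\nu)\quad\mbox{where}\quad\nu=\frac{1-\varepsilon_0}{d-1}\leq\frac1d-\frac{\varepsilon_0}{2d}\mbox{.}
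$$

By the Mills inequality, and as $-x\log x\leq1-x$, one has $-\mathcal L'\geq\mathcal L/2$. Therefore $(\log L)'\leq-r^2/2$ and
$$
(d-2)L(\nu)\geq(d-2)e^{4/d}L(1/d)\geq(d+1)L(1/d)\mbox{.}
$$

Finally, \v{S}id\'ak's inequality \cite{Sidak1967} states that the measure of an intersection of symmetric slabs under a centered Gaussian law is at least the product of their measures. It gives $\Gamma_r(a^{(d)})\geq e^{-dL(1/d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.max}]
When $r\leq r_0$, the maximizers are given by Theorem \ref{thm.free}. Let $a$ be a maximizer for some $r\geq r_0$. The first step is to show that, if $d$ is above an absolute constant, then either $u_1\leq\varepsilon_0$, or $r<0.7$ and $a=a^{(2)}$. This follows from Lemma \ref{lem.larger} when $r\geq r_1$, so assume that $r\leq r_1$. By Lemma \ref{lem.diag},
\begin{equation}\label{eq.lower}
\sigma S(a)\geq1-\frac Cd\mbox{.}
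\end{equation}

The quantity $\sigma\Theta(u)$ is a continuous function of $(u,r)$ by Lemma \ref{lem.phi}(iii) and dominated convergence. According to Theorem \ref{thm.integral}, it is less than $1$ on the compact set
$$
\bigl([\varepsilon_0,0.4999]\times[r_0,0.7]\bigr)\cup\bigl([\varepsilon_0,1/2]\times[0.7,r_1]\bigr)\mbox{.}
$$

If $(u_1,r)$ belongs to this set, then (\ref{eq.holder}) bounds $\sigma S(a)$ by an absolute constant less than $1$. If $u_1>1/2$ and $0.7\leq r\leq r_1$, then so does (\ref{eq.big}). Both cases contradict (\ref{eq.lower}) when $d$ is large. If $r<0.7$ and $u_1\geq0.4999$, then $a=a^{(2)}$ by Proposition \ref{prop.big}. This completes the first step.

When $u_1\leq\varepsilon_0$, Theorem \ref{thm.schur} shows that $a=a^{(d)}$. Hence $a^{(d)}$ is the only maximizer when $r\geq0.7$, and it remains to compare $a^{(2)}$ with $a^{(d)}$ on $[r_0,0.7]$. Consider
$$
G_d(r)=\log\frac{S(a^{(d)})}{S(a^{(2)})}=\log F_d(r)-\log\rho\mbox{.}
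$$

By Proposition \ref{prop.rho}(i) and Lemma \ref{lem.diag}, $G_d'$ is positive on $[r_0,0.7]$ and bounded away from $0$ when $d$ is large. Moreover, $G_d(r_0)<0$ by Theorem \ref{thm.free}, and $G_d(0.7)>0$. Therefore $G_d$ has a single zero $r_d$ in that interval, which proves (i), (ii), and (iii). Finally, the mean value theorem, Lemma \ref{lem.diag}, and (\ref{eq.B}) yield
$$
\lim_{d\rightarrow+\infty}d(r_d-r_0)=\frac{r_0(3-K)}{8\sigma^2B}\mbox{,}
$$
where $K\approx3.162$, $\sigma^2\approx0.1241$, and $B\approx-0.0458$ are evaluated at $r_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.width}]
The support function of the projection is the restriction of the $\ell_\infty$ norm to $a^\perp$. Up to a factor that depends only on $d$, its mean width is therefore the Gaussian average of that norm over $a^\perp$, namely $\int_0^{+\infty}(1-\Gamma_r(a))dr$. It must be shown that
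\begin{equation}\label{eq.width}
\int_0^{+\infty}\Bigl(\Gamma_r\bigl(a^{(d)}\bigr)-\Gamma_r(a)\Bigr)dr
\end{equation}
is positive when $a\neq a^{(d)}$. If $u_1\leq\varepsilon_0$, then the integrand is positive by Theorem \ref{thm.schur}. Assume that $u_1>\varepsilon_0$.

By (\ref{eq.BGMN}), the interval $[0,0.7]$ contributes at least $-m(1)^{d-1}$ to (\ref{eq.width}). By Theorem \ref{thm.max}, the integrand is non-negative beyond $0.7$. Now $x(r)=dL(1/d)$ decreases to $0$ as $r$ goes to infinity, and $x(r_1)\geq2$ when $d$ is large. Its derivative is $O(d)$ on $[r_1,+\infty[$. Hence $1\leq x(r)\leq2$ on a subinterval of $[r_1,+\infty[$ of length at least $c/d$, where $c$ is a positive absolute constant. By Lemma \ref{lem.larger}, the integrand is at least $e^{-2}(1-e^{-1/d})$ on this subinterval. The resulting contribution has order at least $1/d^2$ and exceeds $m(1)^{d-1}$ when $d$ is large.
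\end{proof}

Some restriction on $d$ is necessary in Corollary \ref{cor.width}. The projections of the octahedron along $a^{(2)}$ and $a^{(3)}$ are a rhombus and a regular hexagon that both have perimeter $2\sqrt6$, and therefore the same mean width.

\end{document}
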